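\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\varepsilon}

\title{All Local Symmetries, Conservation Laws and Hamilton Operators of Multi-Component Kaup-Boussinesq Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all local symmetries, conservation laws and Hamilton operators of the $\ell$-component Kaup-Boussinesq equations, for every $\ell\ge 2$ and with no bound on the differential order. Besides the known hierarchy there are exactly two independent symmetries if $\ell\ge3$ and three if $\ell=2$. The local Hamilton operators form a space of dimension exactly $\ell+1$. Every rational recursion operator that is polynomial in $x$ is a rational function of the known one. We solve the same problems for the Antonowicz-Fordy coupled KdV systems with arbitrary dispersion constants.
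\end{abstract}

\section{Introduction}

Integrability of a system of evolution equations is usually shown by exhibiting a recursion operator and a hierarchy of symmetries. This leaves open whether the system has further symmetries, conservation laws or Hamilton operators. For the KdV equation uniqueness results of this kind go back to \cite{kmgz}. For coupled KdV systems \cite{svin}, \cite{gk} the question is more delicate, since the hierarchy generated from the translation by a recursion operator may miss infinitely many symmetries.

G\"urses \cite{gur} gave a recursion operator $\bR$ and the hierarchy $\bR^n q_x$ of the $\ell$-component Kaup-Boussinesq (KB) equations, and postponed the study of their conservation laws and Hamiltonian structure. These equations belong to the energy dependent Schr\"odinger family of Mart\'{\i}nez Alonso \cite{ma} and Antonowicz and Fordy \cite{af1}, \cite{af2}. Its members have infinitely many conservation laws and $\ell+1$ compatible local Hamilton operators. Bolsinov, Konyaev and Matveev \cite{bkm} enlarged the family and constructed a hierarchy of symmetries and conservation laws at each root of the dispersion polynomial. Lax pairs for their systems are given in \cite{km}, and a construction from Novikov algebras in \cite{bms}. The nonlocal terms produced by the recursion operator are studied in \cite{bm}, and the point symmetries of the three field KB equations are found in \cite{gs}.

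To our knowledge none of these lists of higher symmetries, conservation laws and operators has been proved complete for general $\ell$. The usual tool for such questions is formal diagonalization \cite{msy}, which needs an invertible leading matrix with distinct eigenvalues. It reaches the two field KB equations after a shift of the second field by a multiple of $u_x$, and it has been extended to a class of degenerate two field systems \cite{hs}. The leading matrix of the $\ell$-component KB equations is nilpotent and of rank one.

In this work we prove completeness for every $\ell\ge2$. We allow any differential order, non-polynomial dependence on the fields, and explicit dependence on $x$ and $t$. The result, Theorem \ref{main}, covers the whole Antonowicz-Fordy coupled KdV family. It shows in particular that the KB equations are the only members of this family whose $x,t$-independent symmetries are exhausted by the hierarchy $\bR^nq_x$.

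We use two known ideas. Squared eigenfunctions of the Lax operator give eigenfunctions of the recursion operator \cite{fa}, and Hamilton operators can be treated as solutions of the linearized equations \cite{kkv}. The new steps are a uniqueness lemma for formal solutions of the linearized equations and, as a consequence, a proof that every symmetry has a Lax representation.

In section 2 we describe the answer for two and three fields. In section 3 we introduce the general system and state the theorem. Section 4 contains the uniqueness lemma. We then find the Hamilton and recursion operators in section 5, the symmetries in section 6 and the conservation laws in section 7.

\section{Two and Three Field KB Equations}

The statements of this section are special cases of Theorem \ref{main}. The two field KB equations \cite{kaup} can be written as
\begin{equation}
u_t=\tfrac32uu_x+v_x,\qquad v_t=-\tfrac14u_{xxx}+vu_x+\tfrac12uv_x .
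\end{equation}
Let $K_n=\bR^nq_x$ be their hierarchy, where $q=(u,v)$. Every local symmetry is a linear combination of the $K_n$ and of
\begin{equation}
\binom{2}{-u}+2tK_0,\quad \binom{u}{2v}+xK_0+2tK_1,\quad
\binom{u^2+2v}{uv-\frac34u_{xx}}+xK_1+2tK_2 .
\end{equation}
The conserved densities are spanned by the usual sequence $u,\ v+\frac14u^2,\dots$ and by $(x+tu)(v+\frac14u^2)$. The three known Hamilton operators \cite{kup} span all local ones.

The three field KB equations are
\begin{equation}
\begin{aligned}
u_t&=\tfrac32uu_x+v_x,\qquad v_t=vu_x+\tfrac12uv_x+w_x,\\
w_t&=-\tfrac14u_{xxx}+wu_x+\tfrac12uw_x .
\end{aligned}
\end{equation}
Here one has to add to the hierarchy only the Galilean and scaling symmetries found in \cite{gs},
\begin{equation}
(3,-2u,-v)^T+\tfrac52tK_0,\qquad (u,2v,3w)^T+\tfrac32xK_0+\tfrac52tK_1 .
\end{equation}
The sequence $u,\ v+\frac14u^2,\ w+\frac12uv+\frac18u^3,\dots$ spans all conserved densities, and there are exactly four independent local Hamilton operators. The same pattern holds for every $\ell\ge3$.

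\section{Multi-Component KB Equations}

Let $\ell\ge2$, $u=q^1$, $v=q^2$, $w=q^\ell$ and $q^{\ell+1}=0$. We consider
\begin{equation}\label{sys}
q^i_t=-\tfrac14\ep_i\,u_{xxx}+q^iu_x+\tfrac12uq^i_x+q^{i+1}_x,\qquad i=1,\dots,\ell,
\end{equation}
where the constants $\ep_i$ are not all zero. These are the Antonowicz-Fordy coupled KdV systems, or the systems of type IV with one block in \cite{bkm}. Put
\[
\ep(\la)=\sum_{i=1}^\ell\ep_i\la^{\ell-i},\qquad
Q(\la)=-\la^\ell+\sum_{i=1}^\ell q^i\la^{\ell-i},\qquad A=\la+\tfrac12u .
\]
The KB equations of \cite{gur} are the case $\ep=1$. The Ito system \cite{ito} is the case $\ell=2$, $\ep=\la$. We let $\kappa=\ell-\deg\ep\ge1$. We denote the distinct roots of $\ep$ by $z_1,\dots,z_p$ and their multiplicities by $m_j$, and put $s_k=\sum_j m_jz_j^k$. For the KB equations $\kappa=\ell$ and $p=0$.

The Lax pair is $\ep\psi_{xx}=Q\psi$, $\psi_t=A\psi_x-\frac12A_x\psi$. The system reads $Q_t=\bJ A$, where
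\begin{equation}
\bJ=\bJ(\la)=-\tfrac12\ep D^3+2QD+Q_x=\sum_{i=0}^\ell\bJ_i\la^{\ell-i},
\end{equation}
$\bJ_0=-2D$ and $\bJ_i=-\frac12\ep_iD^3+2q^iD+q^i_x$ for $i\ge1$.

\medskip\noindent{\bf Local functions.}
Let $q^i_k$ be the $k$th $x$-derivative of $q^i$. Fix a point of the jet space at which all $Q(z_j)\ne0$. Let $\cF$ be the field of germs at this point of meromorphic functions of $x$, $t$ and finitely many $q^i_k$. The total derivatives $D$ and $D_t$, the latter taken along (\ref{sys}), are also denoted by subscripts. The partial derivative with respect to the explicit variable $x$ is denoted by $\partial$. Looking at the highest derivative in $F\in\cF$ we see that
\begin{equation}\label{fact}
DF\ \mbox{depends only on}\ x,t,q\quad\Longrightarrow\quad F\ \mbox{depends only on}\ x,t .
\end{equation}

Let $\bK^*$ be the Fr\'echet derivative of the right hand side of (\ref{sys}), and let $\dagger$ denote the formal adjoint. Symmetries and cosymmetries are the solutions in $\cF^\ell$ of $S_t=\bK^*S$ and $\eta_t=-\bK^{*\dagger}\eta$. A conserved density is an $H\in\cF$ with $H_t\in D\cF$. Its variational derivative $\delta H$ is a cosymmetry, and we identify densities with the same variational derivative. Noether, recursion and inverse Noether operators are the solutions of
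\begin{equation}
\bB_t=\bK^*\bB+\bB\bK^{*\dagger},\qquad \bX_t=[\bK^*,\bX],\qquad
\bX_t=-\bX\bK^*-\bK^{*\dagger}\bX,
\end{equation}
respectively. Every Hamilton operator of the system is a Noether operator, and every symplectic operator is an inverse Noether operator \cite{ff}, \cite{blaz}. A matrix operator is \emph{local} if its entries lie in $\cF[D]$, and \emph{rational} if they lie in the skew field of fractions of $\cF[D]$. It is \emph{polynomial in $x$} if some power of $\partial$ annihilates it.

We identify a vector $S$ with the polynomial $S(\la)=\sum_iS^i\la^{\ell-i}$. Put
\[
\bL=D_t-AD-u_x,\qquad \bM=D_t-AD+\tfrac12u_x,\qquad P=Q_\la-\frac{\ep'}{\ep}\,Q .
\]
The linearized equations and the recursion operator are
\begin{equation}\label{lin}
\bL S=\tfrac12\bJ S^1,\qquad\qquad \bR S=\la S+\tfrac12\bJ D^{-1}S^1 .
\end{equation}
For $\ep=1$ this is the operator of \cite{gur}. The adjoint equations are
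\begin{equation}\label{adj}
\big(D_t-\tfrac12uD+\tfrac12u_x\big)\eta_j=
\begin{cases}\frac12\sum_{i=1}^\ell\bJ_i\eta_i,&j=1,\\ D\eta_{j-1},&j\ge2.\end{cases}
\end{equation}
Let $\Omega(a,b)=-\frac12\ep(ab_{xx}-a_xb_x+a_{xx}b)+2Qab$. Expanding and using $Q_t=\bJ A$ we get
\begin{gather}
a\,\bJ b+b\,\bJ a=D\,\Omega(a,b),\label{lag}\\
(D_t-AD)\,\Omega(a,b)=\Omega(\bM a,b)+\Omega(a,\bM b),\label{cov}\\
\bL\bJ=\bJ\bM,\qquad \bL P=Q_x=\bJ1 .\label{int}
\end{gather}
The last formula follows from $\bL Q=-\frac14\ep u_{xxx}$ and its $\la$-derivative. If $S$ is a polynomial of degree less than $\ell$ and $\omega$ is independent of $\la$, the coefficient of $\la^\ell$ shows that
\begin{equation}\label{top}
\bL S=\bJ\omega\quad\Longrightarrow\quad D(S^1-2\omega)=0 .
\end{equation}

\medskip\noindent{\bf The hierarchies.}
We recall the constructions of \cite{gd}, \cite{af1}, \cite{af2}, \cite{bkm} in the form we need. The equations $\Omega(G,G)=-2\la^\ell$ and $\Omega(G_j,G_j)=2$ recursively determine series
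\[
G=\sum_{n\ge0}g_n\la^{-n},\quad g_0=1,\qquad\quad G_j=Q(z_j)^{-1/2}+O(\la-z_j),
\]
with coefficients in $\cF$. The $g_n$ are differential polynomials, with $g_1=\frac12u$ and $g_2=\frac12v+\frac38u^2-\frac18\ep_1u_{xx}$. By (\ref{lag}), $\bJ G=0$. By (\ref{cov}), $\Omega(G,\bM G)=0$. If $\bM G\neq0$, the first term of this series is that of $2QG\,\bM G$, which is nonzero. Hence $\bM G=0$. In the same way $\bJ G_j=\bM G_j=0$.

Let $\ze$ be a second spectral parameter. For any $F$ with $\bJ(\ze)F=\bM(\ze)F=0$ put
\begin{equation}\label{sq}
\gamma[F]=(\ze^{\ell-1}F,\dots,\ze F,F),\qquad
\sigma[F]=\frac{\bJ(\la)F}{\la-\ze}=\frac{\bJ(\la)-\bJ(\ze)}{\la-\ze}\,F .
\end{equation}
Then $\gamma[F]$ solves (\ref{adj}). Also $\sigma[F]^1=-2F_x$ and $\bM(\la)F=(\ze-\la)F_x$, so $\sigma[F]$ solves the linearized equations by (\ref{int}).

For $n\ge0$ let $A_n$ be the polynomial part of $\la^nG$, and let $A_{j,n}$ be the principal part of $(\la-z_j)^{-n-1}G_j$ at $z_j$. Put
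\[
K_n=\bJ A_n,\qquad K_{j,n}=\bJ A_{j,n}.
\]
These are symmetries, because
\begin{equation}\label{gen}
\sigma[G(\ze)]=-\sum_{n\ge0}K_n\ze^{-n-1},\qquad \sigma[G_j(\ze)]=\sum_{n\ge0}K_{j,n}(\ze-z_j)^n .
\end{equation}
The same expansion gives $\bM A_n=Dg_{n+1}=\frac12K_n^1$. Since $A_{n+1}=\la A_n+g_{n+1}$, we have $K_n=\bR^nq_x$.

From $\bM G=0$ we get $(1/G)_t=(A/G)_x$, and likewise for $G_j$. So the expansions
\[
-\frac2G=-2+\sum_{n\ge1}H_n\la^{-n},\qquad \frac2{G_j}=\sum_{n\ge0}H_{j,n}(\la-z_j)^n
\]
define conserved densities. For $\nu$ independent of the fields, the equation $\Omega(F,F)=2\nu$ says that $\int\big(\ep F_x^2/(4F)+QF+\nu/F\big)dx$ is stationary in $F$, and the stationary value is $\int2\nu/F\,dx$. Hence $\delta(2\nu/F)/\delta q^i=\la^{\ell-i}F$, that is,
\begin{equation}\label{grad}
\gamma[G(\ze)]=\sum_{n\ge1}\delta H_n\,\ze^{\ell-n},\qquad
\gamma[G_j(\ze)]=\sum_{n\ge0}\delta H_{j,n}\,(\ze-z_j)^n .
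\end{equation}

The compatible Hamilton operators $\bB_0,\dots,\bB_\ell$ of \cite{af1}, \cite{af2} are given by
\begin{equation}\label{ham}
\bB_r(\la,\ze)=\sum_{i,j=1}^\ell\bB_r^{ij}\la^{\ell-i}\ze^{\ell-j}
=\frac{\ze^r\bJ(\la)-\la^r\bJ(\ze)}{\la-\ze}.
\end{equation}
We shall not use their Jacobi identity. From (\ref{ham}) we read off
\begin{gather}
\bB_r\gamma[F]=\ze^r\sigma[F],\qquad \bB_1(\la,\ze)-\ze\bB_0(\la,\ze)=-\bJ(\ze),\label{b1}\\
\bB_{r+1}\eta=\la\,\bB_r\eta-\bJ(\la)\,\eta_{\ell-r}\qquad(0\le r<\ell)\label{b2}
\end{gather}
for every $\eta$. The matrix $\bB_0$ has $-2D$ on its antidiagonal and zeros above it, so it is invertible as a rational operator.

Finally, call a polynomial $f\in\CC[\la]$ \emph{admissible} if it vanishes at $z_1,\dots,z_p$ and
\[
\deg f\le1\quad\mbox{when }\kappa\ne2,\qquad \deg f\le2\quad\mbox{when }\kappa=2 .
\]
For an admissible $f=f_2\la^2+f_1\la+f_0$ put $\theta=\frac12(f_2s_1-\kappa f_1)$ and
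\begin{equation}\label{Tf}
\begin{gathered}
T_f=fP+\bJ(xa_f+tb_f),\\
a_f=\theta-f_2A,\qquad b_f=-2f_2A_2+(\theta-f_1)A-\big(1+\tfrac\ell2\big)f_0 .
\end{gathered}
\end{equation}
These are time dependent symmetries of the familiar kind that comes from master symmetries \cite{blaz}. For the KB equations $T_1$ is the Galilean symmetry and $T_\la$ is the scaling. Our result is that there is nothing else.

\begin{thm}\label{main}
For every $\ell\ge2$ and every $\ep\ne0$ the system (\ref{sys}) has the following properties.
\begin{enumerate}
\item[(a)] The operators $\bB_0,\dots,\bB_\ell$ form a basis of the local Noether operators. In particular every local Hamilton operator of the system is a constant linear combination of them.
\item[(b)] The rational recursion operators that are polynomial in $x$ are exactly the rational functions of $\bR$ with constant coefficients. The only local recursion operators are the constants, and the only local inverse Noether operator is zero.
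\item[(c)] The $K_n$, the $K_{j,n}$ and the $T_f$, with $f$ running over a basis of the admissible polynomials, form a basis of the symmetries.
\item[(d)] The $H_n$ and the $H_{j,n}$, together with $(x+tu)(v+\frac14u^2)$ when $\ell=\kappa=2$, form a basis of the conserved densities. Their variational derivatives form a basis of the cosymmetries.
\end{enumerate}
\end{thm}

For the KB equations there are no $K_{j,n}$ or $H_{j,n}$. The admissible polynomials are spanned by $1,\la$ if $\ell\ge3$ and by $1,\la,\la^2$ if $\ell=2$.

\section{Formal Solutions of the Linearized Equations}

Let $\cE=\cF((\ze^{-1/2}))$ and $\cK=\CC((\ze^{-1/2}))$. The degree of a series is its highest exponent of $\ze$, and $\deg0=-\infty$. In formulas in $\cE$ the quantities $\ep,Q,A,P,G$ are taken at $\la=\ze$.

We first show that $PG$ is not a total derivative. Multiplying
\begin{align}
P/Q&=\kappa\ze^{-1}+(u-s_1)\ze^{-2}+(u^2+2v-s_2)\ze^{-3}+\cdots,\label{PQ}\\
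QG&=-\ze^\ell\big(1-\tfrac12u\ze^{-1}+(g_2-\tfrac12u^2-v)\ze^{-2}+\cdots\big),\nonumber
\end{align}
we obtain
\begin{equation}\label{PG}
\begin{gathered}
PG=-\ze^{\ell-1}(\kappa+\pi_1\ze^{-1}+\pi_2\ze^{-2}+\cdots),\qquad \pi_1=\big(1-\tfrac\kappa2\big)u-s_1,\\
\pi_2=v+\tfrac14u^2+\tfrac12s_1u-s_2\quad\mbox{if }\kappa=2 .
\end{gathered}
\end{equation}
By (\ref{fact}), $\pi_1\notin D\cF$ if $\kappa\ne2$, and $\pi_2\notin D\cF$ if $\kappa=2$. In both cases
\begin{equation}\label{nontriv}
PG\notin D\cE .
\end{equation}

Choose $\mu\in\cK$ with $\ep\mu^2=-4\ze^\ell$. Its degree is $d=\kappa/2>0$. Put $y=(G_x+\mu)/G$ and $U=Q/\ep$. The equations $\Omega(G,G)=-2\ze^\ell$ and $\bM G=0$ give
\begin{equation}\label{ric}
y_x+\tfrac12y^2=2U,\qquad y_t=(Ay-A_x)_x .
\end{equation}
We may therefore adjoin to $\cE$ an invertible symbol $\phi$, the formal squared eigenfunction, with
\[
\phi_x=y\phi,\qquad \phi_t=(Ay-A_x)\phi,\qquad \partial\phi=0 .
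\]
The derivations $D$, $D_t$ and $\partial$ still commute. By (\ref{ric}), $\phi_{xx}=(2U+\frac12y^2)\phi$ and $\bJ(\ze)\phi=\bM(\ze)\phi=0$. The element $\bar\phi=G^2/\phi$ corresponds to the choice $-\mu$, so $\bJ(\ze)\bar\phi=0$ as well.

Put $\deg(h\phi)=\deg h$. Up to terms of lower degree, $D$ acts on $\cE\phi$ as multiplication by $\mu$. Hence every nonzero element of $\cF[D]$ is invertible on $\cE\phi$, by a geometric series, and rational operators act on $(\cE\phi)^\ell$. From now on $\gamma=\gamma[\phi]$ and $\sigma=\sigma[\phi]$. From (\ref{lin}), (\ref{sq}) and $\bJ(\ze)\phi=0$ we get
\begin{equation}\label{sig}
\sigma^1=-2\phi_x,\qquad \bR\sigma=\ze\sigma,\qquad \sigma|_{\la=\ze}=2P\phi_x+P_x\phi .
\end{equation}

Let $X\in\cF[\ze][D]$. Division by $\bJ(\ze)$ gives $\ep^nX=X_1\bJ(\ze)+X_2$ for some $n$, where $X_1,X_2\in\cF[\ze][D]$ and $X_2$ has order at most two. Thus
\begin{equation}\label{red}
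X\phi=(\alpha_0+\alpha_1y+\alpha_2y^2)\phi,\qquad \alpha_i\in\ep^{-n}\cF[\ze].
\end{equation}

\begin{Le}\label{ind}
(i) For each $k\ge0$ there is a number $C_k$ such that
\[
\max_i\deg\alpha_i\le\deg(\alpha_0+\alpha_1y+\alpha_2y^2)+C_k
\]
for all $\alpha_i\in\cE$ that do not depend on $w_k=q^\ell_k$. In particular $\phi,\phi_x,\phi_{xx}$ are linearly independent over such series.

(ii) If $X\in\cF[\ze][D]$ and $X\phi=0$, then $X=X_1\bJ(\ze)$ with $X_1\in\cF[\ze][D]$. If in addition $\deg_\ze X<\ell$, then $X=0$.

(iii) A row of rational operators that annihilates $\gamma$ or $\sigma$ is zero.
\end{Le}

\begin{proof}
(i) Let $y_{(k)}$ be the partial derivative of $y$ with respect to $w_k$. By (\ref{ric}), $(D+y)y_{(0)}=2/\ep$ and $(D+y)y_{(k)}=-y_{(k-1)}$ for $k\ge1$. So all $y_{(k)}$ are nonzero. Differentiation with respect to $w_k$ followed by division by $y_{(k)}$ raises degrees by at most $-\deg y_{(k)}$. It sends $\alpha_0+\alpha_1y+\alpha_2y^2$ to $\alpha_1+2\alpha_2y$, and this to $2\alpha_2$. This bounds the degrees of $\alpha_2$, $\alpha_1$ and $\alpha_0$ in turn.

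(ii) By (i) the remainder $X_2$ vanishes, so $\ep^nX=X_1\bJ(\ze)$. At a root $z_j$ of the scalar factor on the left we get $X_1(z_j)\bJ(z_j)=0$. As $\cF[D]$ has no zero divisors, $X_1(z_j)=0$, and we can cancel $\ze-z_j$. Repeating this removes $\ep^n$. The last claim holds because $\deg_\ze\bJ=\ell$.

(iii) Multiplying on the left by a nonzero element of $\cF[D]$ we may assume that the row is local. For $\gamma$ the claim then follows from (ii). For $\sigma$ use $\sigma=\bB_0\gamma$ and the invertibility of $\bB_0$.
\end{proof}

By a \emph{formal solution} we mean a solution $Y\in(\cE\phi)^\ell$ of $\bL Y=\frac12\bJ Y^1$. Formal solutions form a vector space over $\cK$ that contains $\sigma$ and is preserved by $\partial$. It is also preserved by $\bR$. Indeed, with $b=\frac12D^{-1}Y^1$, (\ref{int}) gives
\[
\bL\bR Y=\bJ(\la b_x+\bM b)=\bJ\big(b_t-\tfrac12ub_x+\tfrac12u_xb\big),
\]
and we apply (\ref{top}) and the injectivity of $D$ on $\cE\phi$.

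\begin{Le}\label{key}
Let $Y\neq0$ be a formal solution. Then $Y^1\ne0$ and $\deg\partial Y^1<\deg Y^1$. If $\partial^kY^1=0$ for some $k$, then $Y=c\,\sigma$ with $c\in\cK$.
\end{Le}

\begin{proof}
\emph{Step 1.} Let $E=D_t-\frac12uD-u_x$ and $\Lambda=ED^{-1}$. With $Y^0=Y^{\ell+1}=0$, the linearized equations are
\[
\Lambda DY^i-DY^{i+1}=\tfrac12\bJ_iY^1,\qquad i=0,\dots,\ell .
\]
So $Y^1$ determines $Y$. Applying $\Lambda^{\ell-i}$ and summing we get
\[
\bW Y^1=0,\qquad \bW=\sum_{i=0}^\ell\Lambda^{\ell-i}\bJ_i .
\]
Write $Y^1=h\sigma^1$ with $h\in\cE$. Since $\bW\sigma^1=0$, we have $[\bW,h]\sigma^1=0$.

Suppose $h\notin\cK$, so that $m=\max(\deg h_x,\ \deg h_t-1)$ is finite. We say that an operator $X$ on $\cE\phi$ satisfies $X\simeq g$ in degree $n$ if $g\in\cE$, $\deg g\le n$, and $X-g$ raises degrees by less than $n$. Such relations can be multiplied, and their degrees add. We have $D\simeq\mu$ in degree $d$, $E\simeq\ze\mu$ in degree $d+1$, and $\Lambda\simeq\ze$ in degree $1$. Moreover $[D,h]=h_x$ has degree at most $m$, and
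\[
[\Lambda,h]=\big(h_t-\tfrac12uh_x\big)D^{-1}-\Lambda h_xD^{-1}\simeq\frac{h_t-\ze h_x}{\mu}
\quad\mbox{in degree }m+1-d .
\]
So commutation with $h$ adds $m-d$ to the degree bound of any term of $\bW$. The terms $-2\Lambda^\ell D$ and $-\frac12\ep_\kappa\Lambda^{\ell-\kappa}D^3$ have degree $\ell+d$. All others have smaller degree, because $\ep_i=0$ for $i<\kappa$. The leading term of $\ep_\kappa\ze^{\ell-\kappa}\mu^2$ is $-4\ze^\ell$. The Leibniz rule therefore gives, in degree $\ell+m$,
\begin{align*}
[\bW,h]&\simeq-2\ell\ze^{\ell-1}(h_t-\ze h_x)-2\ze^\ell h_x
+2(\ell-\kappa)\ze^{\ell-1}(h_t-\ze h_x)+6\ze^\ell h_x\\
&=2\ze^{\ell-1}\big((\kappa+2)\ze h_x-\kappa h_t\big).
\end{align*}
Since $[\bW,h]$ annihilates $\sigma^1\ne0$, the last bracket has degree less than $m+1$. We conclude that for $h\notin\cK$
\begin{equation}\label{lead}
(\kappa+2)\ze h_x\ \mbox{ and }\ \kappa h_t\ \mbox{ are nonzero and have the same leading term.}
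\end{equation}
In all cases $\deg h_x\le\deg h-1$. Hence the leading coefficient of $h$ depends only on $t$, and $\deg\partial Y^1<\deg Y^1$.

\emph{Step 2. If $\partial Y=0$, then $h\in\cK$.} Suppose not. Subtracting a $\cK$-multiple of $\sigma$ we may assume that the leading coefficient of $h$ is not constant. By Step 1 it is a function $c(t)$, and $c'\ne0$. By (\ref{lead}) some coefficient $F$ of $h$ satisfies $(\kappa+2)DF=\kappa c'(t)$. But (\ref{fact}) and $\partial F=0$ give $DF=0$, a contradiction.

\emph{Step 3. If $\partial^2Y=0$, then $\partial Y=0$.} By Step 2, $\partial Y\in\cK\sigma$. By (\ref{sig}) the formal solution $(\bR-\ze)Y$ is then annihilated by $\partial$, so it equals $c\,\sigma$ with $c\in\cK$. Put $b=\frac12D^{-1}Y^1$ and set $\la=\ze$ in this equality:
\[
\bJ(\ze)b=c\,(2P\phi_x+P_x\phi).
\]
Multiplying by $\bar\phi$ and using (\ref{lag}) we find
\[
D\,\Omega(\bar\phi,b)=c\,\big(2\mu PG+(PG^2)_x\big),\qquad \Omega(\bar\phi,b)\in\cE .
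\]
By (\ref{nontriv}), $c=0$. Writing $b=g\phi$ we get $[\bJ(\ze),g]\phi=0$. If $g_x\ne0$, then
\[
[\bJ(\ze),g]\simeq\big(-\tfrac32\ep\mu^2-2\ze^\ell\big)g_x=4\ze^\ell g_x\quad\mbox{in degree }\ell+\deg g_x,
\]
and this operator cannot annihilate $\phi$. So $g_x=0$, the coefficients of $g$ depend only on $t$, and $\partial Y^1=2D\partial b=0$.

If $\partial^kY^1=0$, then $\partial^kY=0$. Applying Step 3 to $\partial^{k-2}Y,\dots,\partial Y,Y$ in turn we get $\partial Y=0$, and Step 2 finishes the proof.
\end{proof}

\section{Hamilton and Recursion Operators}

For formal solutions that come from local operators, the hypothesis on the $x$-dependence in Lemma \ref{key} holds automatically.

\begin{Le}\label{loc}
Let $Y$ be a formal solution with $Y^1=X\phi$, where $X\in\cF[\ze][D]$. Then $Y=c\,\sigma$ with $c\in\CC[\ze]$. If $\deg_\ze X<\ell$, then $\deg c\le\ell$.
\end{Le}

\begin{proof}
Write $X\phi$ as in (\ref{red}). Then $\partial^kY^1=\sum_i(\partial^k\alpha_i)y^i\phi$, and all the $\partial^k\alpha_i$ depend on one fixed finite set of jet variables. By Lemma \ref{key}, $\deg\partial^kY^1\to-\infty$. By Lemma \ref{ind}(i), $\deg\partial^k\alpha_i\to-\infty$. Nonzero elements of $\ep^{-n}\cF[\ze]$ have degree at least $-n\deg\ep$, so $\partial^kY^1=0$ for large $k$. Hence $Y=c\,\sigma$ with $c\in\cK$. Now $X\phi=-2cy\phi$, and Lemma \ref{ind}(i) gives $c=-\frac12\alpha_1$. Thus $c\in\ep^{-n}\CC[\ze]$.

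Write $c=c_1/c_2$ with coprime polynomials $c_1,c_2$. By Lemma \ref{ind}(ii),
\begin{equation}\label{div}
c_2X+2c_1D=X_1\bJ(\ze),\qquad X_1\in\cF[\ze][D].
\end{equation}
If $c_2(z_j)=0$, then $0\ne2c_1(z_j)D=X_1(z_j)\big(2Q(z_j)D+Q_x(z_j)\big)$. Comparing orders, $X_1(z_j)$ is a nonzero function. Applying both sides to $1$ gives $Q_x(z_j)=0$, which is false. So we may take $c_2=1$ and $c_1=c$.

Finally let $\deg_\ze X<\ell$, and suppose $c=e_0\ze^N+e_1\ze^{N-1}+\cdots$ with $e_0\ne0$ and $N>\ell$. Then $X_1=Z_0\ze^{N-\ell}+Z_1\ze^{N-\ell-1}+\cdots$, and the two highest powers of $\ze$ in (\ref{div}) give
\[
Z_0=-e_0,\qquad 2e_1D=-e_0\bJ_1-2Z_1D .
\]
Applying the second equation to $1$ we get $e_0u_x=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The vector $\gamma$ solves (\ref{adj}), and $\bB_r\gamma=\ze^r\sigma$ is a formal solution. So the operator $(\bB_r)_t-\bK^*\bB_r-\bB_r\bK^{*\dagger}$ annihilates $\gamma$, and it vanishes by Lemma \ref{ind}(iii). Thus the $\bB_r$ are Noether operators. They are independent because the $\ze^r$ are.

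Conversely let $\bB$ be a local Noether operator. Then $\bB\gamma$ is a formal solution with first component $\sum_j\bB^{1j}\ze^{\ell-j}\phi$. By Lemma \ref{loc}, $\bB\gamma=\sum_{r=0}^\ell e_r\ze^r\sigma$ with constants $e_r$. Then $\bB-\sum_re_r\bB_r$ annihilates $\gamma$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Lemma \ref{ind}(iii) and $\bR\sigma=\ze\sigma$ show in the same way that $\bR$ is a recursion operator and that $\bB_r=\bR^r\bB_0$. If $c\ne0$ is a polynomial, then $c(\bR)$ is invertible as a rational operator, since a row $Z$ with $Zc(\bR)=0$ annihilates $\sigma$. So every rational function of $\bR$ is a rational recursion operator, independent of $x$.

Let $\bX$ be a rational recursion operator that is polynomial in $x$. By Lemma \ref{key}, $\bX\sigma=c\,\sigma$ with $c\in\cK$. Choose $0\ne Z\in\cF[D]$ such that $Z\bX$ is local. Both $(Z\bX\sigma)^1$ and $Z\sigma^1\ne0$ have the form (\ref{red}), and the first is $c$ times the second. By Lemma \ref{ind}(i), $c\alpha=\beta$ for some $\alpha,\beta\in\cF[\ze]$ with $\alpha\ne0$. Evaluating their coefficients at a generic point we get $c\in\CC(\ze)$. Then $\bX=c(\bR)$ by Lemma \ref{ind}(iii).

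If $\bX$ is a local recursion operator, with any dependence on $x$, Lemma \ref{loc} gives $\bX\sigma=c\,\sigma$ with a polynomial $c$. The local Noether operator $\bX\bB_\ell$ sends $\gamma$ to $c\,\ze^\ell\sigma$. By (a), $c$ is constant, and so $\bX=c$.

If $\bX$ is a local inverse Noether operator, then $\bB_0\bX$ and $\bB_1\bX=\bR\bB_0\bX$ are local recursion operators, hence constants. Since $\bR$ is not a constant, $\bB_0\bX=0$ and $\bX=0$.
\end{proof}

\section{Symmetries of Multi-Component KB Equations}

A symmetry acts on the local Noether operators by the Lie derivative. Since these are now known, we can deduce that every symmetry has a Lax representation, in which the spectral parameter may move.

\begin{Le}\label{lax}
Every symmetry can be written in exactly one way as
\begin{equation}\label{rep}
S(\la)=f(\la)P+\bJ a,\qquad f\in\CC[\la],\quad a\in\cF[\la,1/\ep].
\end{equation}
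The polynomial $f$ is admissible.
\end{Le}

\begin{proof}
\emph{Existence.} Let $D_S$ be the evolutionary derivation defined by $S$, and let $\bS^*$ be the Fr\'echet derivative of $S$. Since $S$ is a symmetry, $[D_t,D_S]=0$ and $\bS^*_t-D_S(\bK^*)=[\bK^*,\bS^*]$. It follows that the Lie derivatives
\[
\tilde\bB_r=D_S(\bB_r)-\bS^*\bB_r-\bB_r\bS^{*\dagger}
\]
are local Noether operators. By Theorem \ref{main}(a),
\[
(\tilde\bB_1-\ze\tilde\bB_0)\gamma=-f(\ze)\,\sigma
\]
for a polynomial $f$ with constant coefficients. We evaluate the left hand side at $\la=\ze$. By (\ref{b1}) the terms with $D_S$ give $-2S(\ze)\phi_x-S_x(\ze)\phi$, and the terms with $\bS^*$ cancel. By (\ref{b2}) the terms with $\bS^{*\dagger}$ give $\bJ(\ze)\eta_\ell$, where $\eta=\bS^{*\dagger}\gamma$. Using (\ref{sig}) we arrive at
\begin{equation}\label{V}
\bJ(\ze)\eta_\ell=2V\phi_x+V_x\phi,\qquad V=S(\ze)-f(\ze)P .
\end{equation}

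Put $\bN=D^3-4UD-2U_x$, so that $\bJ(\ze)=-\frac12\ep\bN$. Put also $\chi=\phi_{xx}-2U\phi$, so that $\chi_x=2U\phi_x$. By (\ref{red}) we can write
\[
\eta_\ell=(b\phi_x-b_x\phi)+\alpha\phi+\beta\chi,\qquad b,\alpha,\beta\in\cF[\ze,1/\ep].
\]
Using $\bN\phi=0$ we compute, modulo $\cF[\ze,1/\ep]\,\phi$,
\begin{align*}
\bN(b\phi_x-b_x\phi)&\equiv-2(\bN b)\,\phi_x,\\
\bN(\alpha\phi)&\equiv3\alpha_x\phi_{xx}+3\alpha_{xx}\phi_x,\\
\bN(\beta\chi)&\equiv(\beta_{xx}+2U\beta)_x\,\phi_{xx}+(6U\beta_{xx}+6U_x\beta_x+2U_{xx}\beta)\,\phi_x .
\end{align*}
With $\rho=3\alpha+\beta_{xx}+2U\beta$, the sum is
\[
\bN\eta_\ell\equiv\rho_x\,\phi_{xx}+\big(\rho_{xx}-\bN(2b+\beta_x)\big)\phi_x .
\]
By Lemma \ref{ind}(i) we may compare coefficients in (\ref{V}). The coefficient of $\phi_{xx}$ gives $\rho_x=0$. That of $\phi_x$ then gives $2V=-\bJ(\ze)(2b+\beta_x)$. This is (\ref{rep}) with $a=-b-\frac12\beta_x$.

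\emph{Uniqueness.} If $fP+\bJ a=0$, then $fPG=-D\Omega(G,a)$, so $f=0$ by (\ref{nontriv}). Then $D\Omega(\phi,a(\ze))=0$, and hence $\Omega(\phi,a(\ze))=0$. The coefficient of $\phi_{xx}$ gives $a=0$.

\emph{Admissibility.} Expand (\ref{rep}) at $z_j$ and multiply by $G_j$. This gives $G_jS=fPG_j+D\Omega(G_j,a)$. The left hand side is regular at $z_j$. Taking residues we find $m_jf(z_j)Q(z_j)^{1/2}\in D\cF$, so $f(z_j)=0$ by (\ref{fact}).

At infinity we have $GS=fPG+D\Omega(G,a)$, and $GS$ has degree less than $\ell$. So the coefficient of $\la^k$ in $fPG$ lies in $D\cF$ for every $k\ge\ell$. Let $n=\deg f$ and use (\ref{PG}). If $\kappa\ne2$ and $n\ge2$, the choice $k=n+\ell-2$ gives $\pi_1\in D\cF$. If $\kappa=2$ and $n\ge3$, then $\pi_1$ is constant and $k=n+\ell-3$ gives $\pi_2\in D\cF$. Both conclusions are false.
\end{proof}

\begin{Le}\label{T}
For every admissible $f$ the expression $T_f$ in (\ref{Tf}) is a symmetry.
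\end{Le}

\begin{proof}
We have
\[
T_f=fP+2Qa_f-\tfrac32\ep\,(a_f)_{xx}+x\,\bJ a_f+t\,\bJ b_f ,
\]
where $\bJ a_f$ and $\bJ b_f$ are combinations of $K_0,K_1,K_2$. The poles of $P$ are simple and $f$ vanishes at them, so $fP$ is a polynomial. By (\ref{PQ}) and $(\kappa-2)f_2=0$, the polynomial part of $fP/Q$ is $-2a_f$. Hence $T_f$ is a polynomial in $\la$ of degree less than $\ell$.

By (\ref{int}), $\bL T_f=\bJ\omega$, where
\begin{align*}
\omega&=f-Aa_f+b_f+x\,\bM a_f+t\,\bM b_f\\
&=f_2\big(\tfrac14u^2-2g_2\big)-\tfrac12f_1u-\tfrac12\ell f_0+x\,\bM a_f+t\,\bM b_f .
\end{align*}
This is independent of $\la$, because $\bM A_n=Dg_{n+1}$. By (\ref{top}), $T_f^1-2\omega$ depends only on $t$. It is polynomial in the jet variables, so we may evaluate it where they all vanish. There $2\omega=-\ell f_0$. Also $-T_f^1$ is there the coefficient of $\la^{-1}$ in $fP/Q=\ell f/\la-f\ep'/\ep$. This coefficient is $\ell f_0$, because $f\ep'/\ep$ is a polynomial. So $T_f^1=2\omega$, and $T_f$ solves (\ref{lin}).
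\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $S$ be a symmetry. By Lemmas \ref{lax} and \ref{T} we may subtract a $T_f$ and assume that $S=\bJ a$ with $a\in\cF[\la,1/\ep]$. Recall that $S$ is a polynomial of degree less than $\ell$.

Suppose $a$ has a nonzero polynomial part, with leading term $\alpha\la^n$. The coefficient of $\la^{n+\ell}$ in $\bJ a$ is $-2\alpha_x$, so $\alpha=c(t)$. Subtracting $c(t)A_n$ from $a$ removes this term.

Suppose $a$ has a pole at $z_j$, with most singular term $\alpha(\la-z_j)^{-n-1}$. Then $2Q(z_j)\alpha_x+Q_x(z_j)\alpha=0$, so $\alpha=c(t)Q(z_j)^{-1/2}$. Subtracting $c(t)A_{j,n}$ removes this term.

After each subtraction $\bJ a$ is still a polynomial of degree less than $\ell$. After finitely many steps $a$ has no polynomial part and no poles, so it is zero. Thus
\[
S=\sum c_n(t)K_n+\sum c_{j,n}(t)K_{j,n}.
\]
The linearized equations now give $\bJ\big(\sum c_n'A_n+\sum c_{j,n}'A_{j,n}\big)=0$. By the uniqueness in Lemma \ref{lax} the bracket vanishes. The $A_n$ and $A_{j,n}$ are linearly independent over $\cF$, so all the coefficients are constants. The same uniqueness shows that the listed symmetries are linearly independent.
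\end{proof}

Note that $b_f\ne0$ when $f\ne0$, so $T_f$ contains $t$ explicitly. The symmetries independent of $x$ and $t$ are therefore spanned by the $K_n$ and $K_{j,n}$. They reduce to the hierarchy $\bR^nq_x$ exactly when $\ep$ is constant, which up to a rescaling of $x$ and $t$ is the KB case.

\section{Conservation Laws of Multi-Component KB Equations}

\begin{proof}[Proof of Theorem \ref{main}(d)]
By (\ref{gen}), (\ref{grad}) and (\ref{b1}),
\begin{equation}\label{BH}
\bB_0\,\delta H_n=\begin{cases}0,&n\le\ell,\\-K_{n-\ell-1},&n>\ell,\end{cases}
\qquad\quad \bB_0\,\delta H_{j,n}=K_{j,n}.
\end{equation}
By (\ref{grad}), for $i\le\ell$ the $i$th component of $\delta H_i$ is $1$ and its later components vanish. Together with (\ref{BH}) and part (c), this shows that the $\delta H_n$ and $\delta H_{j,n}$ are linearly independent.

Let $\eta$ be a cosymmetry. Each $\bB_r\eta$ is a symmetry, so $\bB_r\eta=f^{(r)}P+\bJ a^{(r)}$ as in Lemma \ref{lax}. By (\ref{b2}) and uniqueness,
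\begin{equation}\label{chain}
f^{(r+1)}=\la f^{(r)},\qquad a^{(r+1)}=\la a^{(r)}-\eta_{\ell-r},\qquad 0\le r<\ell .
\end{equation}
In particular $\la^\ell f^{(0)}$ is admissible. So $f^{(0)}=0$, except possibly when $\ell=\kappa=2$, in which case $f^{(0)}$ is a constant.

Suppose first that $f^{(0)}=0$. Then $\bB_0\eta$ is a combination of the $K_n$ and $K_{j,n}$. By (\ref{BH}) we may subtract a combination of the $\delta H_n$ and $\delta H_{j,n}$ and assume $\bB_0\eta=0$, that is, $a^{(0)}=0$. If $\eta\ne0$, let $\eta_i$ be its last nonzero component. By (\ref{chain}), $a^{(\ell-i+1)}=-\eta_i$, so $\bJ\eta_i$ is a symmetry. Its coefficient of $\la^\ell$ must vanish, so $\eta_i=c(t)$. Since $c(t)K_0$ is a symmetry, $c$ is constant. Subtracting $c\,\delta H_i$ lowers $i$ and preserves $\bB_0\eta=0$. After at most $\ell$ steps we reach $\eta=0$.

Now let $\ell=\kappa=2$. Then $\ep$ is constant, $H_2=v+\frac14u^2$, and
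\begin{align*}
(H_2)_t&=D\big(uH_2-\tfrac14\ep u_{xx}\big),\\
(uH_2)_t&=D\big(\tfrac12H_2^2+u^2H_2-\tfrac14\ep uu_{xx}+\tfrac18\ep u_x^2\big).
\end{align*}
Hence $(x+tu)H_2$ is a conserved density. Its variational derivative contains $x$, so by the previous paragraph it has $f^{(0)}\ne0$. Subtracting a multiple of this variational derivative reduces any cosymmetry to the case $f^{(0)}=0$.

This proves the statement about cosymmetries. The statement about densities follows, since the variational derivative of a conserved density is a cosymmetry.
\end{proof}

\section{Concluding Remarks}

We determined all local symmetries, cosymmetries, conservation laws and Hamilton operators of the multi-component KB equations. For $\ell\ge3$ the hierarchy of \cite{gur}, together with the Galilean and scaling symmetries, spans the whole symmetry algebra, and no conservation law depends explicitly on $x$ or $t$. For $\ell=2$ there is one more symmetry and one more conservation law. For the general system (\ref{sys}), the hierarchies of \cite{bkm} give all $x,t$-independent symmetries and conservation laws, and the operators of \cite{af1}, \cite{af2} give all local Hamilton operators.

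For nonlocal recursion operators we assumed polynomial dependence on $x$. No such assumption was made for local objects. We have not treated nonlocal symmetries, the higher flows as systems in their own right, or the systems of \cite{bkm} with several blocks or with differential constraints.

\begin{thebibliography}{99}

\bibitem{kmgz} M.D. Kruskal, R.M. Miura, C.S. Gardner and N.J. Zabusky, Korteweg-de Vries equation and generalizations. V. Uniqueness and nonexistence of polynomial conservation laws, J. Math. Phys. {\bf 11} (1970) 952.

\bibitem{svin} S.I. Svinolupov, Jordan algebras and generalized Korteweg-de Vries equations, Theor. Math. Phys. {\bf 87} (1991) 611.

\bibitem{gk} M. G\"urses and A. Karasu, Integrable coupled KdV systems, J. Math. Phys. {\bf 39} (1998) 2103.

\bibitem{gur} M. G\"urses, Integrable hierarchy of multi-component Kaup-Boussinesq equations, arXiv:1301.4075.

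\bibitem{ma} L. Mart\'{\i}nez Alonso, Schr\"odinger spectral problems with energy-dependent potentials as sources of nonlinear Hamiltonian evolution equations, J. Math. Phys. {\bf 21} (1980) 2342.

\bibitem{af1} M. Antonowicz and A.P. Fordy, Coupled KdV equations with multi-Hamiltonian structures, Physica D {\bf 28} (1987) 345.

\bibitem{af2} M. Antonowicz and A.P. Fordy, Factorisation of energy dependent Schr\"odinger operators: Miura maps and modified systems, Commun. Math. Phys. {\bf 124} (1989) 465.

\bibitem{bkm} A.V. Bolsinov, A.Yu. Konyaev and V.S. Matveev, Applications of Nijenhuis geometry IV: multi-component KdV and Camassa-Holm equations, arXiv:2206.12942.

\bibitem{km} A.Yu. Konyaev and V.S. Matveev, Lax pairs for BKM hierarchy, arXiv:2512.22064.

\bibitem{bms} M. B{\l}aszak, K. Marciniak and B.M. Szablikowski, From pencils of Novikov algebras of St\"ackel type to soliton hierarchies, arXiv:2603.25352.

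\bibitem{bm} M. B{\l}aszak and K. Marciniak, Invertible coupled KdV and coupled Harry Dym hierarchies, arXiv:1302.0526.

\bibitem{gs} R.K. Gupta and M. Singh, On invariant analysis and conservation laws for degenerate coupled multi-KdV equations for multiplicity $l=3$, arXiv:1804.05350.

\bibitem{msy} A.V. Mikhailov, A.B. Shabat and R.I. Yamilov, The symmetry approach to the classification of non-linear equations. Complete lists of integrable systems, Russian Math. Surveys {\bf 42}(4) (1987) 1.

\bibitem{hs} R. Hern\'andez Heredero and V. Sokolov, Integrability conditions for Boussinesq type systems, arXiv:2406.19919.

\bibitem{fa} A.S. Fokas and R.L. Anderson, On the use of isospectral eigenvalue problems for obtaining hereditary symmetries for Hamiltonian systems, J. Math. Phys. {\bf 23} (1982) 1066.

\bibitem{kkv} P. Kersten, I. Krasil'shchik and A. Verbovetsky, Hamiltonian operators and $\ell^*$-coverings, J. Geom. Phys. {\bf 50} (2004) 273.

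\bibitem{kaup} D.J. Kaup, A higher-order water-wave equation and the method for solving it, Prog. Theor. Phys. {\bf 54} (1975) 396.

\bibitem{kup} B.A. Kupershmidt, Mathematics of dispersive water waves, Commun. Math. Phys. {\bf 99} (1985) 51.

\bibitem{ito} M. Ito, Symmetries and conservation laws of a coupled nonlinear wave equation, Phys. Lett. A {\bf 91} (1982) 335.

\bibitem{ff} B. Fuchssteiner and A.S. Fokas, Symplectic structures, their B\"acklund transformations and hereditary symmetries, Physica D {\bf 4} (1981) 47.

\bibitem{blaz} M. B{\l}aszak, {\it Multi-Hamiltonian Theory of Dynamical Systems}, Springer, Berlin, 1998.

\bibitem{gd} I.M. Gelfand and L.A. Dikii, Asymptotic behaviour of the resolvent of Sturm-Liouville equations and the algebra of the Korteweg-de Vries equations, Russian Math. Surveys {\bf 30}(5) (1975) 77.

\end{thebibliography}

\end{document}
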